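\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Psym}{\Psi_{\mathrm{sym}}}

\begin{document}

\title[Helly Numbers for Closed Subgroups]{Helly Numbers for Closed Subgroups of Linear Algebraic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an almost simple algebraic group of rank $r$ over an algebraically closed field of any characteristic. We prove that an arbitrary family of closed subgroups of $G$ has a common maximal torus as soon as any $r+2$ of them do. The optimal threshold is $r+1$ in types $D_r$ and $E_6$, and $r+2$ otherwise. In characteristic zero we extend the theorem to all connected linear algebraic groups, with a threshold depending only on the reductive quotient and the largest multiplicity of a nonzero weight in the Lie algebra. This threshold is exact when all simple factors have type $A$ or $C$. For orthogonal factors it contains a logarithmic term, which we show to be optimal.
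\end{abstract}

\maketitle

\section{Introduction}

Finitely many flags in an $n$-dimensional vector space consist of coordinate subspaces for one basis as soon as any $n+1$ of them do. This is Klyachko's Helly-type theorem \cite[Theorem~6.1.2]{Kl}. It can be read as a criterion for parabolic subgroups of $\GL_n$ to share a maximal torus, and in this form it was recently extended by Tsvelikhovskiy.

\begin{theorem}[{\cite[Theorem~1.2]{Ts}}]\label{thm:source}
In a connected reductive complex group $G$ of semisimple rank $m$, finitely many parabolic subgroups share a maximal torus provided that any $m+2$ or fewer of them do.
\end{theorem}

The best threshold $h(G)$ for parabolic subgroups was introduced by Huang and Kaveh \cite{HK}. It is computed in \cite{Ts}, up to an ambiguity of one in types $D$ and $E_6$. In this paper we remove the assumption that the subgroups are parabolic, and then the assumption that $G$ is reductive.

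\subsection*{Arbitrary Closed Subgroups}

Let $G$ be a connected linear algebraic group over an algebraically closed field $\Bbbk$. Write $\eta(G)$ for the least positive integer $k$ with the following property: a family of closed subgroups, finite or infinite, has a common maximal torus of $G$ if all its subfamilies with at most $k$ members do.

\begin{theorem}[See Theorem~\ref{thm:reductive}]\label{thm:A}
Let $\Bbbk$ have any characteristic. If $G$ is almost simple of rank $r$, then
\[
\eta(G)=\begin{cases} r+1&\text{in types $D_r$ $(r\ge4)$ and $E_6$,}\\ r+2&\text{in all other types.}\end{cases}
\]
If $G$ is reductive and not a torus, then $\eta(G)$ is the largest of the values for its almost simple factors.
\end{theorem}

Thus Theorem~\ref{thm:source} holds for all closed subgroups, at no cost in the threshold. Subgroups such as $\operatorname{SL}_3\subset G_2$ or $\SO_4\times\SO_3\subset\SO_7$ lie in no proper parabolic subgroup, so Theorem~\ref{thm:A} is not a statement about simplices of the building.

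\subsection*{Groups with a Unipotent Radical}

When $G$ is not reductive, $\eta(G)$ is not bounded in terms of the rank, and two further invariants enter. Let $\mu(G)$ be the largest multiplicity of a nonzero weight of a maximal torus in the Lie algebra of $G$, or $0$ if there is no such weight. For a reductive group $L$, let $\tau(L)$ be the least integer $k\ge2$ that is a valid threshold for families of \emph{reductive} subgroups of $L$.

\begin{theorem}[See Theorem~\ref{thm:general} and Example~\ref{ex:sharp}]\label{thm:B}
Let $\operatorname{char}\Bbbk=0$, let $G$ be any connected linear algebraic group, and put $L=G/R_u(G)$ and $\mu=\mu(G)$. Then
\[
\max\{\eta(L),\,\mu+1\}\ \le\ \eta(G)\ \le\ \max\{\eta(L),\,\mu+\tau(L)-1\}.
\]
The two bounds coincide if every simple factor of $L$ has type $A$ or $C$. For every $n\ge7$ and $\mu\ge1$, the upper bound is attained by a group with $L=\SO_n$.
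\end{theorem}

Like $\eta(L)$, the number $\tau(L)$ is a maximum over the simple factors. Its values are listed in Table~\ref{tab}. In particular, the simpler formula $\eta(G)=\max\{\eta(L),\mu+1\}$ fails in general, but only by a term logarithmic in the rank. We do not decide whether this term is needed for exceptional $L$, and we do not treat nonreductive groups in positive characteristic.

\begin{table}[htbp]
\centering\small
\begin{tabular}{c|c|c}
\hline
Type of $L$ & $\eta(L)$, any characteristic & $\tau(L)$, characteristic $0$\\
\hline
$A_r$, $C_r$ & $r+2$ & $2$\\
$B_r$ & $r+2$ & $\lfloor\log_2(2r+2)\rfloor$\\
$D_r$, $r\ge4$ & $r+1$ & $\lfloor\log_2(2r+1)\rfloor$\\
$G_2$ & $4$ & $\le3$\\
$F_4$ & $6$ & $\le4$\\
$E_6$ & $7$ & $\le3$\\
$E_7$ & $9$ & $\le4$\\
$E_8$ & $10$ & $\le5$\\
\hline
\end{tabular}
\medskip
\caption{Helly numbers for closed and for reductive subgroups.}
\label{tab}
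\end{table}

\subsection*{Related Work}

The proof of Theorem~\ref{thm:source} restricts a toric principal bundle to a divisor and reduces its structure group to a Levi subgroup, following an idea of Klyachko. Our Proposition~\ref{prop:descent} is a group-theoretic counterpart of that step which applies to any subgroup. Klyachko's theorem has also been extended to lattices over a discrete valuation ring \cite{KKMT}, by a similar scheme of reducing and lifting, and to flats of matroids \cite{JK}. Our extremal families in types $A$, $B$, $C$ are those of \cite{Ts}, as is the use of subgroups of maximal rank for the other lower bounds. The tuples of involutions behind $\tau(\SO_n)$ appear in the work of Kac and Smilga \cite[Appendix~D]{KS}. Domokos and Szab\'o \cite{DS} study a different Helly invariant of algebraic groups, defined by intersections of cosets.

\subsection*{Organization of the Paper}
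Section~\ref{sec:solvable} sets up operations on minimal obstructions and treats solvable groups. Theorem~\ref{thm:A} is proved in Section~\ref{sec:reductive}. Section~\ref{sec:tau} studies $\tau$, and Section~\ref{sec:general} proves Theorem~\ref{thm:B}. Section~\ref{sec:implications} records consequences for group actions and toric bundles.

\section{Circuits and the Solvable Case}\label{sec:solvable}

Throughout, $G$ is a connected linear algebraic group, and subgroups are closed and reduced. Lie algebras are denoted by gothic letters, and $\g_\chi$ is the $\chi$-weight space of the maximal torus under discussion. We use the standard structure theory of \cite{Bo} freely.

\subsection{Circuits}

\begin{definition}
A subgroup is \emph{full} if it contains a maximal torus of $G$. A family of subgroups is \emph{compatible} if its intersection is full. A \emph{circuit} is an incompatible family whose proper subfamilies are all compatible.
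\end{definition}

Since $G$ is Noetherian, circuits are finite and every incompatible family contains one. So $\eta(G)$ is the largest size of a circuit, or $1$ if there is none. Compatibility depends only on identity components, and we take the members of a circuit to be connected. For a family $(H_i)_{i\in I}$ and $J\subseteq I$, we write
\[
H_J=\Bigl(\bigcap_{i\in J}H_i\Bigr)^{\circ},\qquad H_{ij}=H_{\{i,j\}},\qquad H^{(j)}=H_{I\setminus\{j\}}.
\]

\begin{lem}\label{lem:lift}
Let $\pi\colon G\to Q$ be a surjective homomorphism and $H\subseteq G$ a full subgroup. Every maximal torus $S$ of $Q$ contained in $\pi(H)$ is the image of a maximal torus of $G$ contained in $H$.
\end{lem}

\begin{proof}
If $T\subseteq H$ is a maximal torus, then $\pi(T)$ and $S$ are maximal tori of $\pi(H^\circ)$, so they are conjugate under $\pi(H^\circ)$.
\end{proof}

Images of compatible families are compatible. Hence the image of a circuit is either compatible or a circuit. The preimage of a circuit is a circuit, so $\eta(Q)\le\eta(G)$. A circuit in a connected full subgroup $M$ is a circuit in $G$, so $\eta(M)\le\eta(G)$.

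\begin{lem}\label{lem:moves}
Let $(H_i)_{i\in I}$ be a circuit with $|I|\ge2$, and let $0\in I$.
\begin{enumerate}
\item The groups $H_{0i}$, $i\ne0$, form a circuit in $H_0$.
\item Let $M\supseteq H_0$ be connected. Either replacing $H_0$ by $M$ gives a circuit in $G$, or $(M\cap H_i)_{i\in I}$ is a circuit in $M$.
\item If $H_0=(K_1\cap\dots\cap K_a)^\circ$, then replacing $H_0$ by a suitable nonempty subfamily of the $K_b$ gives a circuit.
\item If $H_0$ is the centralizer of a torus $S$, then $|I|=2$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the definition. In (2), the first alternative holds if $M\cap H^{(0)}$ is not full, and the second if it is. In (3), the $K_b$ and the $H_i$, $i\neq0$, together are incompatible. They become compatible on deleting one $H_i$ or all the $K_b$, so any circuit among them has the stated form.

For (4), note that $S$ lies in every maximal torus of $H_0$. If $|I|\ge3$, each $H_i$ contains such a torus, so $S\subseteq H^{(0)}$. A maximal torus of $H^{(0)}$ containing $S$ then lies in $H_0$, a contradiction.
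\end{proof}

\subsection{Solvable groups}

\begin{theorem}\label{thm:solvable}
If $\operatorname{char}\Bbbk=0$, then $\eta(G)\ge\mu(G)+1$, with equality when $G$ is solvable.
\end{theorem}

\begin{proof}
Let $T$ be a maximal torus and $\chi\ne0$ a weight with $\dim\g_\chi=\mu(G)$; if there is none, the inequality is trivial. The subalgebra $\bigoplus_{k\ge1}\g_{k\chi}$ consists of nilpotent elements. It is the Lie algebra of a unipotent group $V$, which is normalized by $T$ and maps onto the vector group $\g_\chi$. So $TV$ acts on $\g_\chi$ by homotheties and translations. Each maximal torus of $TV$ has a unique fixed point, and every point arises in this way. The torus preserves an affine hyperplane exactly when the hyperplane contains its fixed point. The stabilizers of $\mu(G)+1$ affine hyperplanes in general position therefore form a circuit.

Now let $G$ be solvable with unipotent radical $U$, and let $(H_i)$ be a circuit of size at least $2$. Then $U\ne1$, and we argue by induction on $\dim U$. Choose a one-dimensional subgroup $Z$, central in $U$ and normal in $G$. If the images of the $H_i$ in $G/Z$ form a circuit, the induction applies. Otherwise Lemma~\ref{lem:lift} provides a maximal torus $T$ and elements $z_i=\exp(c_i)\in Z$ such that
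\[
K_i:=z_i^{-1}H_iz_i\supseteq T.
\]
The weight $\chi$ of $T$ on $\mathfrak z$ is nonzero, since otherwise $T\subseteq H_i$ for all $i$. Consider the affine subspaces $A_i=c_i+(\mathfrak k_i)_\chi$ of $\g_\chi$. We claim that a subfamily of the $H_i$ is compatible if and only if the corresponding $A_i$ meet.

If $x\in A_i$, then $\exp(x)=z_i\exp(x-c_i)\in z_iK_i$, so $\exp(x)T\exp(-x)\subseteq H_i$. Conversely, suppose that $uTu^{-1}\subseteq H_i$ with $u\in U$. Fix $s\in\mathfrak t$ with $d\chi(s)=1$, and put $y=\Ad(u)s\in s+\mathfrak u$. As $c_i$ is central in $\mathfrak u$, we have $y+c_i=\Ad(z_i^{-1})y\in\mathfrak k_i$. Taking components of weight $\chi$ gives $-y_\chi\in A_i$. This proves the claim. A minimal family of affine subspaces of $\g_\chi$ without a common point has at most $\dim\g_\chi+1$ members, and the theorem follows.
\end{proof}

\section{Helly's Theorem for Closed Subgroups of Reductive Groups}\label{sec:reductive}

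In this section $G$ is reductive and $\Bbbk$ has any characteristic. Let $T$ be a maximal torus, with root system $\Phi$ and root subgroups $U_\alpha$. For a connected subgroup $H\supseteq T$, put
\[
\Psi(H)=\{\alpha\in\Phi\mid U_\alpha\subseteq H\},\qquad \Psym(H)=\Psi(H)\cap-\Psi(H).
\]
Then $H$ is generated by $T$ and the $U_\alpha$ it contains, and $\dim H=\dim T+|\Psi(H)|$ \cite[13.20]{Bo}. The root system of $H/R_u(H)$ is $\Psym(H)$. It is a \emph{subsystem} of $\Phi$, by which we mean a subset stable under its own reflections. The group $H$ is reductive exactly when $\Psi(H)$ is symmetric, so compatible reductive subgroups have reductive intersection. A nonreductive $H$ lies in a proper parabolic subgroup \cite{BT}, and then $\Psym(H)$ has smaller rank than $\Phi$.

The \emph{simple quotients} of a connected group are the simple factors of the adjoint group of its reductive quotient. By the description above, a connected full subgroup of $G$ is the preimage of the product of its images in the simple quotients. Hence full subgroups of $G$ are compatible if and only if their images in each simple quotient are. In particular, unless $G$ is a torus, $\eta(G)$ and $\tau(G)$ are the maxima of their values on the simple quotients.

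\begin{prop}\label{prop:descent}
Let $H\subseteq G$ be connected and full. Pairwise compatible connected full subgroups $K_i\subseteq H$ whose images in $H/R_u(H)$ are compatible are themselves compatible.
\end{prop}

\begin{proof}
Let $V$ be a connected normal unipotent subgroup of $H$, and compute root sets using a maximal torus $T_0\subseteq K_i\cap K_j$. A dimension count gives $\Psi(KV)=\Psi(K)\cup\Psi(T_0V)$ for every connected $K$ with $T_0\subseteq K\subseteq H$. Therefore $(K_iV\cap K_jV)^\circ=(K_i\cap K_j)^\circ V$. Together with Lemma~\ref{lem:lift}, this shows:
\begin{itemize}
\item[$(*)$] if a maximal torus $T$ lies in every $K_iV$, then the groups $(K_i\cap TV)^\circ$ are pairwise compatible.
\end{itemize}
By $(*)$ with $V=R_u(H)$, we may assume that $H$ is solvable. We now use induction on $\dim H$, the case of a torus being trivial. Choose $V$ normal in $H$ and of codimension one in $R_u(H)$. A connected full subgroup of $H/V$ is either a maximal torus or the whole group. The images of the $K_i$ in $H/V$, being pairwise compatible, are thus compatible. So $(*)$ reduces the problem to the smaller group $TV$.
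\end{proof}

\begin{lem}\label{lem:tau-crude}
Let $G$ be almost simple of rank $r$. In type $A$ we have $\tau(G)=2$. In the other types,
\begin{equation}\label{eq:tau-rec}
\tau(G)\le1+\max_Q\tau(Q),
\end{equation}
where $Q$ runs over the simple quotients of proper connected full reductive subgroups. In all types, $\tau(G)\le r+2$.
\end{lem}

\begin{proof}
In type $A$, every connected full reductive subgroup is the centralizer of a torus, and Lemma~\ref{lem:moves}(4) applies. In general, Lemma~\ref{lem:moves}(1) turns a circuit of $N\ge3$ reductive subgroups into a circuit of $N-1$ reductive subgroups of $H_0$. This gives \eqref{eq:tau-rec}.

The root system of $Q$ is a proper irreducible subsystem of $\Phi$. Induction now yields, in turn, the bounds $r-1$ for $D_r$ with $r\ge4$, then $r+1$ for $B_r$ and $C_r$, then $3$ for $G_2$, $6$ for $F_4$, and $r$ for $E_r$.
\end{proof}

The next configuration is that of \cite[Proposition~4.4]{Ts}. We verify it over $\Bbbk$.

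\begin{lem}\label{lem:BC}
Groups of types $B_r$ and $C_r$ contain circuits of size $r+2$.
\end{lem}

\begin{proof}
Let $G$ be $\Sp_{2r}$ or $\SO_{2r+1}$. In characteristic $2$ there is a surjective homomorphism $\SO_{2r+1}\to\Sp_{2r}$, so in the orthogonal case we may assume $\operatorname{char}\Bbbk\ne2$. Let $E,F$ be opposite maximal isotropic subspaces; their joint stabilizer is $\GL(F)$. Choose lines $\ell_0,\dots,\ell_r\subseteq F$, any $r$ of which span $F$. Let $T_k\subseteq\GL(F)$ be the maximal torus with eigenlines $\ell_j$, $j\ne k$. For $0\ne f\in\ell_0$, define $u\in G$ by
\[
u(x)=x+(x,f)f\quad\text{or}\quad u(x)=x+(x,f)z-(x,z)f-(x,f)f
\]
in the two cases, where $z\perp E+F$ and $(z,z)=2$. Then $u$ fixes $F$ pointwise and $uE\ne E$. Consider the stabilizers of $\ell_1,\dots,\ell_r,E,uE$.

A maximal torus preserving $\ell_1,\dots,\ell_r$ preserves $F$, and hence exactly one maximal isotropic subspace opposite to $F$. So the family is incompatible. If $uE$ or $E$ is omitted, then $T_0$ or $uT_0u^{-1}$ is a common torus. Suppose that $\ell_k$ is omitted. The element $u$ lies in a root subgroup $U_\beta$ of $T_k$, where $\beta$ is a multiple of the weight of $\ell_0$. The group $\langle T_k,U_\beta,U_{-\beta}\rangle$ preserves each $\ell_j$ with $j\ne0,k$. In this group the stabilizers of $E$ and $uE$ are Borel subgroups, so they share a maximal torus.
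\end{proof}

For an irreducible root system $\Phi$ of rank $r$, put $f(\Phi)=r+1$ in types $D_r$ $(r\ge4)$ and $E_6$, and $f(\Phi)=r+2$ otherwise.

\begin{theorem}\label{thm:reductive}
If $G$ is reductive and not a torus, then $\eta(G)$ is the maximum of $f$ over the irreducible components of its root system.
\end{theorem}

\begin{proof}
We may assume that $G$ is simple and adjoint, of rank $r$. For the lower bound in type $A_r$, take the stabilizers of $r+2$ lines in general position in $\Bbbk^{r+1}$. Lemma~\ref{lem:BC} covers $B_r$ and $C_r$. The other types follow from the full subgroups
\[
A_{r-1}\subset D_r,\ \ A_2\subset G_2,\ \ B_4\subset F_4,\ \ A_5\subset E_6,\ \ A_7\subset E_7,\ \ A_8\subset E_8.
\]

We prove the upper bound by induction on $|\Phi|$. Lemma~\ref{lem:moves}(1) and Proposition~\ref{prop:descent} give the following for any circuit $(H_i)$ of size $N\ge4$ in a reductive group.
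\begin{itemize}
\item[$(\dagger)$] Each $H_i$ has a simple quotient $Q_i$ in which the images of the $H_{ij}$, $j\ne i$, form a circuit of size $N-1$.
\end{itemize}
The root system $\Phi_i$ of $Q_i$ is a component of $\Psym(H_i)$, and it is a proper subsystem. Relative to a maximal torus of $H_{ij}$, the image of $H_{ij}$ in $Q_i$ has root set $\Phi_i\cap\Psi(H_j)$.

Suppose that $G$ has a circuit of size $N>f(\Phi)$. Then $N\ge4$, and by induction
\begin{equation}\label{eq:f}
f(\Phi_i)\ge N-1\ge f(\Phi)\qquad\text{for all }i.
\end{equation}
If $f(\Phi)=r+2$, every $\Phi_i$ has rank $r$. Then every $H_i$ is reductive, which contradicts Lemma~\ref{lem:tau-crude}.

So $\Phi$ has type $D_r$ with $r\ge4$, or $E_6$. Its proper irreducible subsystems have type $A_s$ or $D_s$ with $s<r$. Hence \eqref{eq:f} forces $N=r+2$ and $\Phi_i\cong A_{r-1}$ for all $i$. Apply $(\dagger)$ and the induction hypothesis to the circuit of size $r+1$ in $Q_i$. We find that $\Phi_i\cap\Psym(H_j)$ has a component of type $A_{r-2}$. No root of $A_{r-1}$ is orthogonal to such a component, so there is no other. Moreover, any component of $\Psym(H_j)$ other than $\Phi_j$ has rank $1<r-2$. We conclude that
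\begin{equation}\label{eq:pair}
\Phi_i\cap\Phi_j\cong A_{r-2}\qquad(i\ne j)
\end{equation}
relative to any maximal torus of $H_{ij}$.

In $E_6$, each subsystem of type $A_5$ is the orthogonal complement of a root. The orthogonal complement of two roots has type $A_5$, $A_3$ or $A_2\times A_2$, according as the roots are proportional, orthogonal, or neither. This contradicts \eqref{eq:pair}.

In $D_r$, fix a maximal torus common to five of the $H_i$. For $r\ge5$, each $\Phi_i$ is the orthogonal complement of a sign vector $\lambda_i\in\{\pm1\}^r$. For $r=4$, this describes two of the three Weyl orbits of subsystems of type $A_3$. Triality permutes these orbits, so in suitable coordinates it describes at least three of our five subsystems. If $\lambda_i$ and $\lambda_j$ differ in $d$ places, then $\Phi_i\cap\Phi_j$ is the root system of $\GL_d\times\GL_{r-d}$. By \eqref{eq:pair}, $d\in\{1,r-1\}$. Viewing sign vectors in $\mathbb F_2^r$, we obtain three standard basis vectors whose sum is $0$ or $(1,\dots,1)$. But such a sum has exactly one or three nonzero entries, and $r\ge4$.
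\end{proof}

\section{Helly's Number for Reductive Subgroups}\label{sec:tau}

In this section and the next, $\operatorname{char}\Bbbk=0$. We use two classical results. A connected full reductive subgroup of a reductive group is the identity component of the centralizer of its center \cite{BdS}. In any linear algebraic group, every reductive subgroup lies in a Levi subgroup, and any two Levi subgroups are conjugate under the unipotent radical \cite{Mo}.

\begin{prop}\label{prop:tau}
We have $\tau(\Sp_{2r})=2$, and $\tau(\SO_n)=\lfloor\log_2(n+1)\rfloor$ for $n\ge3$. In types $G_2,F_4,E_6,E_7,E_8$, the number $\tau$ is at most $3,4,3,4,5$, respectively.
\end{prop}

\begin{proof}
A connected full reductive subgroup of $\Sp_{2r}$ or $\SO_n$ is a product of general linear groups and symplectic or special orthogonal groups. Its center is generated by a torus and finitely many involutions. By Lemma~\ref{lem:moves}(3) and (4), a circuit of at least three reductive subgroups can therefore be replaced, without loss of size, by a circuit of connected centralizers of involutions $z_1,\dots,z_N$. Such centralizers are compatible exactly when the involutions lie in one maximal torus. In particular, the $z_i$ commute. Their joint eigenspaces $W_\epsilon$, $\epsilon\in\mathbb F_2^N$, in the standard representation are nondegenerate and mutually orthogonal. In the symplectic case the $z_i$ thus lie in a maximal torus, so $\tau(\Sp_{2r})=2$.

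Commuting involutions of $\SO_n$ lie in a maximal torus if and only if $\dim W_\epsilon$ is even for all $\epsilon\ne0$. Define $d\colon\mathbb F_2^N\to\mathbb F_2$ by $d(\epsilon)=\dim W_\epsilon$ for $\epsilon\ne0$ and $d(0)=\dim W_0-n$. The values of $d$ sum to zero, so the criterion reads $d=0$. For the involutions other than $z_i$, it says that $d$ is invariant under translation by the $i$-th basis vector. Hence the centralizers form a circuit exactly when $d$ is identically $1$. This requires $n\ge2^N-1$. Conversely, if $n\ge2^N-1$ and $N\ge2$, taking $\dim W_\epsilon=1$ for all $\epsilon\ne0$ defines involutions in $\SO_n$ with $d=1$.

In type $E_6$, let $H_0$ belong to a circuit of $N\ge3$ reductive subgroups. If $H_0$ is semisimple, it has type $A_5\times A_1$ or $A_2^3$, and $N\le3$ by Lemma~\ref{lem:moves}(1). Otherwise $H_0$ lies in the centralizer $M$ of a nontrivial torus. By Lemma~\ref{lem:moves}(2) and (4), $M$ contains a circuit of $N$ reductive subgroups. The factors of $M$ have type $A$, $D_4$ or $D_5$, so again $N\le3$. The other four bounds now follow from \eqref{eq:tau-rec}.
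\end{proof}

Obstructions built from reductive subgroups do not combine with those built from parabolic subgroups.

\begin{lem}\label{lem:mixed}
In a reductive group $L$, a circuit with a reductive member $R$ and another member $P$ that is parabolic has size $2$.
\end{lem}

\begin{proof}
Suppose not, and let $K$ be the identity component of the intersection of the remaining members. Then $R,P,K$ are pairwise compatible. The center $Z$ of $R$ lies in every maximal torus of $R$, so $Z\subseteq P\cap K$. Since $P\cap K$ is full, there is a cocharacter $\lambda$ of $K$ with
\[
P=\{g\in L\mid \lim_{t\to0}\lambda(t)g\lambda(t)^{-1}\text{ exists}\}.
\]
Then $P\cap K=C_K(\lambda)\ltimes V$ with $V$ unipotent \cite[Proposition~2.1.8]{CGP}. Both $Z$ and its projection to $C_K(\lambda)$ are Levi subgroups of $ZV$, so they are conjugate under $V$. Conjugating $\lambda$ by an element of $V$ does not change $P$, so we may assume that $\lambda$ centralizes $Z$. Now $\lambda$ takes values in the full subgroup $(K\cap R)^\circ$. A maximal torus of this subgroup containing the image of $\lambda$ lies in $P$, a contradiction.
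\end{proof}

\section{Helly's Theorem for Connected Linear Algebraic Groups}\label{sec:general}

Let $G$ be connected, $U=R_u(G)$, and let $\rho\colon G\to L=G/U$ be the projection. Call a connected full subgroup $H$ \emph{tame} if $\rho(H)$ is reductive, that is, if $R_u(H)=H\cap U$. In characteristic zero, $\h_J=\bigcap_{i\in J}\h_i$. If $\pi$ maps $G$ onto a reductive group and $H\supseteq T$, then a root $\alpha$ of that group lies in $\Psi(\pi(H))$ if and only if $d\pi(\h_\alpha)\ne0$.

Roots may now have multiplicity greater than one in $\g$. As a result, the image of an intersection can be smaller than the intersection of the images. The next three statements control this loss.

\begin{lem}\label{lem:tame}
If $H_1,H_2$ are tame and compatible, then $H_{12}$ is tame, both in $G$ and in $H_1$.
\end{lem}

\begin{proof}
Fix a maximal torus $T\subseteq H_{12}$ and $\alpha\in\Psi(\rho(H_{12}))$. Choose $x\in(\h_1\cap\h_2)_\alpha$ outside $\mathfrak u$, and let $s\in\mathfrak t$ be the coroot of $\alpha$. For $i\in\{1,2\}$, take a Levi subgroup $M\supseteq T$ of $H_i$ and put $\mathfrak v=\h_i\cap\mathfrak u$. Since $H_i$ is tame, $x\in e+\mathfrak v_\alpha$ for some nonzero $e\in\mathfrak m_\alpha$. There is an $\mathfrak{sl}_2$-triple $(e,s,e')$ with $e'\in\mathfrak m_{-\alpha}$.

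The theory of $\mathfrak{sl}_2$-modules gives $[e,\mathfrak v_0]=\mathfrak v_\alpha$. So the orbit of $e$ under $\exp(\mathfrak v_0)$ is open in $e+\mathfrak v_\alpha$. It is also closed, being an orbit of a unipotent group on an affine variety. Hence $x=\Ad(v)e$ with $v\in\exp(\mathfrak v_0)$. Put $y_i=\Ad(v)e'\in(\h_i)_{-\alpha}$, so that $(x,s,y_i)$ is an $\mathfrak{sl}_2$-triple.

The difference $y_1-y_2$ commutes with $x$ and has $s$-weight $-2$, so it vanishes. Thus $y_1\in\h_1\cap\h_2$, and $-\alpha\in\Psi(\rho(H_{12}))$. This shows that $H_{12}$ is tame in $G$. Finally, $R_u(H_{12})=H_{12}\cap U=H_{12}\cap R_u(H_1)$.
\end{proof}

For a simple quotient $\pi\colon G\to Q$, let $\nu(\pi)$ be the maximum of $\dim\g_\alpha$ over the roots $\alpha$ of $Q$. Then $1\le\nu(\pi)\le\mu(G)$.

\begin{lem}\label{lem:redundant}
Let $(H_i)_{i\in I}$ be a circuit with $|I|\ge\nu(\pi)+2$, and let $0\in I$. A maximal torus of $Q$ lying in $\pi(H^{(j)})$ for all $j\ne0$ also lies in $\pi(H^{(0)})$.
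\end{lem}

\begin{proof}
Use a maximal torus of $H^{(0)}$. For each root $\alpha$ of $Q$, there are more than $\dim\g_\alpha$ subspaces $(\h_i)_\alpha$ with $i\ne0$. So one of them can be omitted without changing their intersection. Comparing root sets, we obtain
\[
\pi(H^{(0)})=\Bigl(\bigcap_{j\ne0}\pi\bigl(H_{I\setminus\{0,j\}}\bigr)\Bigr)^\circ .
\]
It remains to note that $H_{I\setminus\{0,j\}}\supseteq H^{(j)}$.
\end{proof}

\begin{prop}\label{prop:cover}
Let $(H_i)_{i\in I}$ be a circuit of size $N\ge2$ with at most one member that is not tame. Let $\pi\colon G\to Q$ be a simple quotient in which the groups $\pi(H^{(j)})$, $j\in I$, are incompatible, and put $\nu=\nu(\pi)$. Then there is a collection $\mathcal J$ of proper subsets of $I$ such that
\begin{enumerate}
\item the groups $\pi(H_J)$, $J\in\mathcal J$, are incompatible;
\item at least $N-\nu+1$ members of $\mathcal J$ are needed to cover $I$.
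\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $N$. If $N\le\nu+1$, take the sets $I\setminus\{j\}$. Suppose that $N\ge\nu+2$, and choose a tame member $H_0$. By Lemma~\ref{lem:redundant}, the $\pi(H^{(j)})$ with $j\ne0$ are incompatible. They are full subgroups of the reductive group $\pi(H_0)$, so they remain incompatible in one of its simple quotients $Q'$. Let $\pi'\colon H_0\to Q'$ be the resulting map. The roots of $Q'$ are roots of $Q$, so $\nu':=\nu(\pi')\le\nu$.

By Lemma~\ref{lem:tame}, the induction hypothesis applies to $\pi'$ and the circuit $(H_{0i})_{i\ne0}$ in $H_0$. It gives a collection $\mathcal J'$ of proper subsets of $I\setminus\{0\}$ such that the groups $\pi'(H_{J\cup\{0\}})$, $J\in\mathcal J'$, are incompatible, and at least $N-\nu'$ of these subsets are needed to cover $I\setminus\{0\}$.

If $\nu'<\nu$, the collection $\mathcal J=\{J\cup\{0\}\mid J\in\mathcal J'\}$ has both properties.

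If $\nu'=\nu$, take $\mathcal J=\mathcal J'\cup\{\{0\}\}$. Property (2) is clear. For (1), we first show that, relative to any maximal torus $T\subseteq H_0$,
\begin{equation}\label{eq:nodrop}
\g_\beta\subseteq\h_0\qquad\text{for every root $\beta$ of $Q'$.}
\end{equation}
Let $M\supseteq T$ be a Levi subgroup of $H_0$. In any $M$-module, roots of $Q'$ of equal length have equal multiplicity. If there are two lengths, the multiplicity of a long root $\beta$ is at most that of a short root. Indeed, for a short root $\gamma$ with $\langle\beta,\gamma^\vee\rangle>0$, the root $\beta-\gamma$ is short, and the lowering operator of $\gamma$ is injective on the $\beta$-weight space. So the roots of $Q'$ of minimal length have multiplicity $\nu'=\nu$ in $\h_0$. They therefore have multiplicity zero in the $M$-module $\g/\h_0$, and then so do the long roots. This proves \eqref{eq:nodrop}.

Let $J\in\mathcal J'$ and choose $T\subseteq H_{J\cup\{0\}}$. By \eqref{eq:nodrop}, $(\h_J)_\beta=(\h_{J\cup\{0\}})_\beta$ for all roots $\beta$ of $Q'$. Hence $(\pi(H_0)\cap\pi(H_J))^\circ$ and $\pi(H_{J\cup\{0\}})$ have the same image in $Q'$. A maximal torus common to $\pi(H_0)$ and all these $\pi(H_J)$ would thus map to a maximal torus common to all $\pi'(H_{J\cup\{0\}})$. No such torus exists, so (1) holds.
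\end{proof}

\begin{theorem}\label{thm:general}
For every connected linear algebraic group $G$ in characteristic zero, with $L=G/R_u(G)$ and $\mu=\mu(G)$,
\[
\max\{\eta(L),\,\mu+1\}\le\eta(G)\le\max\{\eta(L),\,\mu+\tau(L)-1\}.
\]
\end{theorem}

\begin{proof}
The lower bound was shown in Section~\ref{sec:solvable}. For the upper bound we use induction on $\dim G$. Let $(H_i)_{i\in I}$ be a circuit of size $N$. Since $\tau(L)\ge2$, we may assume that $N\ge\mu+2$.

\emph{Step 1: we may assume that every member is tame or parabolic.} A member that is not tame lies in a proper parabolic subgroup $P$ of $G$. By Lemma~\ref{lem:moves}(2), either we can replace that member by $P$, or $P$ contains a circuit of size $N$. In the latter case the induction applies. Indeed, $\mu(P)\le\mu$, and $P/R_u(P)$ is isomorphic to a full reductive subgroup of $L$, for which $\eta$ and $\tau$ are no larger than for $L$.

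\emph{Step 2: we may assume that at most one member is parabolic.} Let $I_1\subseteq I$ index the parabolic members; these contain $U$. If $I_1=I$, their images form a circuit in $L$, and $N\le\eta(L)$. Suppose that $\varnothing\ne I_1\ne I$. The group $R=\rho(H_{I\setminus I_1})$ is reductive by Lemma~\ref{lem:tame}. By Lemma~\ref{lem:lift}, $R$ and the $\rho(H_i)$, $i\in I_1$, form a circuit in $L$. Lemma~\ref{lem:mixed} gives $|I_1|=1$.

\emph{Step 3: passage to $L$.} Suppose that all $\rho(H^{(j)})$ contain one maximal torus $S$ of $L$. By Lemma~\ref{lem:lift}, the groups $H_i\cap\rho^{-1}(S)$ then form a circuit in the solvable group $\rho^{-1}(S)$. Theorem~\ref{thm:solvable} gives $N\le\mu+1$, contrary to our assumption. So the images of the $H^{(j)}$ are incompatible in some simple quotient, and Proposition~\ref{prop:cover} applies. It yields a collection $\mathcal J$ of proper subsets of $I$ such that the $\rho(H_J)$, $J\in\mathcal J$, are incompatible, and at least $N-\mu+1\ge3$ members of $\mathcal J$ are needed to cover $I$. Observe that the index sets of any incompatible subfamily of the $\rho(H_J)$ do cover $I$, because each $H^{(j)}$ is full.

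\emph{Step 4: conclusion.} If every $H_i$ is tame, the $\rho(H_J)$ are reductive. A circuit among them has at most $\tau(L)$ members, so $N-\mu+1\le\tau(L)$, as required.

Suppose instead that $H_p$ is the unique parabolic member. The groups $\rho(H_{J\setminus\{p\}})$, $J\in\mathcal J$, are reductive and compatible. By Lemma~\ref{lem:lift}, they become incompatible when $\rho(H_p)$ is added. By Lemma~\ref{lem:mixed}, a single $\rho(H_{J\setminus\{p\}})$ is then incompatible with $\rho(H_p)$, which forces $J\cup\{p\}=I$. Since some member of $\mathcal J$ contains $p$, two members cover $I$. This is a contradiction.
\end{proof}

The following example completes the proof of Theorem~\ref{thm:B}; the case $\mu=1$ is given by $\SO_n$ itself.

\begin{example}\label{ex:sharp}
Let $L=\SO_n$ with $n\ge7$, and put $t=\tau(L)$. Let $z_1,\dots,z_t$ be involutions whose centralizers form a circuit, as in the proof of Proposition~\ref{prop:tau}. Let $V$ be the $L$-module of traceless self-adjoint operators, and let $x\in V$ be the traceless part of $z_1$. The nonzero weights of $V$ have multiplicity one and include all roots. So for $a\ge1$ the group $G=L\ltimes V^a$ has $\mu(G)=a+1$.

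The group $G$ acts on $V^a$ by affine transformations. Let $K_0,\dots,K_a$ be the stabilizers of the affine subspaces
\[
\{w_1+\dots+w_a=x\},\qquad\{w_1=0\},\ \dots,\ \{w_a=0\}.
\]
The intersection of all the $K_b$ is $C_L(z_1)$. Any $a$ of the subspaces meet in a point. The stabilizer of this point is a conjugate of $L$, and it preserves those $a$ subspaces. Hence
\[
K_0,\dots,K_a,\quad \rho^{-1}(C_L(z_2)),\dots,\rho^{-1}(C_L(z_t))
\]
is a circuit of size $a+t=\mu(G)+\tau(L)-1$.
\end{example}

\section{Implications for Group Actions and Toric Bundles}\label{sec:implications}

Closed subgroups are exactly the stabilizers of points of $G$-varieties. Theorems~\ref{thm:A} and~\ref{thm:B} therefore give explicit thresholds for the following fixed point problem. Theorem~\ref{thm:source} is the case of flag varieties.

\begin{cor}
Points $x_i$ of arbitrary $G$-varieties $X_i$ are fixed by one maximal torus if any $\eta(G)$ or fewer of them are. No smaller positive integer has this property.
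\end{cor}

Information about one member of a family already lowers the threshold. The next statement strengthens \cite[Proposition~5.9]{Ts}, which gives the threshold $\ell+3$ when all members are parabolic with Levi factors of semisimple rank at most $\ell$.

\begin{cor}
Let $G$ be reductive, in any characteristic. Let $H_0$ be a connected full subgroup, and put $k=\max\{2,\eta(H_0/R_u(H_0))\}$. A family of closed subgroups that includes $H_0$ is compatible if $H_0$ together with any $k$ or fewer other members is.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:descent}, a circuit of size at least $3$ in $H_0$ maps to a circuit in $H_0/R_u(H_0)$. So $\eta(H_0)\le k$. Apply this to the groups $H_0\cap H_i$.
\end{proof}

\begin{cor}
Let $G$ be a connected reductive complex group that is not a torus. Then $h(G)=\eta(G)$. For $d\ge2$, all toric principal $G$-bundles on $\mathbb P^d$ split equivariantly exactly when $d\ge\eta(G)$.
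\end{cor}

\begin{proof}
Clearly $h(G)\le\eta(G)$. By \cite[Proposition~4.2 and Corollary~4.5]{Ts}, $h(G)\ge f(\Phi')$ for each irreducible component $\Phi'$ of the root system. Theorem~\ref{thm:reductive} then gives equality. By \cite[Corollary~5.6]{Ts}, the splitting property is equivalent to $d\ge h(G)$.
\end{proof}

\end{document}
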